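\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\RAA}{\ensuremath{\mathsf{AA}}}
\newcommand{\AAk}[1]{\ensuremath{\mathsf{AA}^{#1}}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\view}{\mathsf{view}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Ins}{\mathsf{Ins}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\rst}{\mathsf{reset}}
\newcommand{\env}{\mathsf{Env}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\EXPT}{\textsf{EXPTIME}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}

\title{Assume-Admissible Synthesis of Distributed Systems:\\ The Decidability Frontier}
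\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the distributed architectures on which assume-admissible synthesis is decidable. This rule of Brenguier, Raskin and Sankur, introduced for games of perfect information, asks each process for an undominated strategy that wins against the undominated strategies of the others. We show that it is decidable on an architecture if and only if \emph{every process reads at least one variable of every feedback loop}. In particular, it is decidable on all acyclic architectures, including those whose information forks make classical distributed synthesis undecidable. The frontier stays the same when dominated strategies are eliminated for any fixed number $k\ge1$ of rounds. On the decidable side we construct finite-state solutions with optimal complexity: $(2k+2)$-\EXPT{} for LTL, whatever the number of processes.
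\end{abstract}

\section{Introduction}

The synthesis of a distributed system asks for one program per process, each reading only some of the variables, such that the programs together meet a temporal specification. Pnueli and Rosner showed that the problem is undecidable already for two processes with private inputs~\cite{PR90}. Finkbeiner and Schewe located the obstacle~\cite{FS05}: the problem is decidable on an architecture if and only if it has no \emph{information fork}, that is, roughly, no two processes that receive incomparable information from the environment. Most architectures have such a fork. Even on pipelines, which do not, the complexity is non-elementary in the number of processes.

A natural alternative is to give each process its own objective and to synthesize the processes separately. A process can seldom enforce its objective against arbitrary partners, so it needs assumptions about them. Brenguier, Raskin and Sankur~\cite{BRS15} proposed to derive these assumptions from rationality. A strategy is \emph{admissible} if no other strategy is always as good and sometimes better. Their rule of \emph{assume-admissible synthesis} (\RAA) requires from each player an admissible strategy that wins against all admissible strategies of the others. The rule is sound, and its solutions are \emph{rectangular}: the players can choose their strategies independently.

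This rule was defined and solved for games in which every player sees the whole state. That leaves out distributed systems, where a compositional method is needed most. It is not clear that any algorithm should exist for them. Whether a strategy is dominated depends on the programs of all the other processes, with their incomparable views, and the rule nests several quantifiers over such programs. The characterization of admissibility by values of states, on which the algorithms of~\cite{BRS14,BRS15} rest, is lost. Admissible strategies may even fail to exist~\cite{BPRS17}.

\smallskip\noindent\textbf{Contributions.}
Our main result is the exact decidability frontier of the rule (Theorem~\ref{thm:main}). Call a feedback loop of an architecture \emph{public} if every process reads at least one of its variables. Then
\begin{center}
\emph{assume-admissible synthesis is decidable on an architecture if and only if all its loops are public.}
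\end{center}
The same holds for the rule \AAk{k}, $k\geq1$, in which dominated strategies are eliminated $k$ times. Information forks play no role. The rule is decidable on every acyclic architecture. It is also decidable when a fully informed environment gives private inputs to any number of processes that broadcast their outputs. Classical synthesis is undecidable on both classes.

The positive half holds for general games with imperfect information, under a condition that we call \emph{public feedback}: a player can observe the effect of a change in its own strategy only once everybody else has observed a difference too. This condition covers the games of~\cite{BRS15} as well. We prove that the strategies surviving $k$ rounds form effectively regular sets, and we compute finite-state solutions (Theorem~\ref{thm:algo}).

The negative half holds on \emph{every} architecture with a loop that is not public (Theorem~\ref{thm:undec}). Information forks cannot explain it, since it applies to architectures on which classical synthesis is decidable. We use instead the branches of a single strategy tree as the tokens of a counter machine.

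Finally, we show that the algorithm is optimal. The rule \AAk{k} is $(2k+1)$-\EXPT-complete for parity automata and $(2k+2)$-\EXPT-complete for LTL (Theorem~\ref{thm:hard}). These bounds are high, but the height of the tower does not depend on the architecture. One cannot decide whether \emph{some} $k$ works, even without any communication (Theorem~\ref{thm:limit}).

\smallskip\noindent\textbf{Additional pointers to related works.}
Berwanger~\cite{Ber07} introduced iterated admissibility for infinite games of perfect information and showed that the surviving strategies form regular sets. We follow him in describing such sets by tree automata. Brenguier, Raskin and Sassolas~\cite{BRS14} studied the complexity of the iteration. The rule \RAA{} was later extended to quantitative games~\cite{BPRS16} and to concurrent games~\cite{BGRS17}, with the state visible to all. Admissibility for a single agent is also known as best-effort synthesis~\cite{ADR21}.

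The closest work is that of Brenguier, Pauly, Raskin and Sankur~\cite{BPRS17} on two-player games with imperfect information. They show that admissible strategies are guaranteed to exist only for closed objectives, and they study decision problems about their existence in regular games. We consider any number of partially informed players and any number of rounds. To our knowledge, no classification of architectures was known for a rule based on admissibility.

Damm and Finkbeiner~\cite{DF14}, and later Finkbeiner and Passing~\cite{FP22}, synthesize the processes of a distributed system separately, using \emph{dominant} strategies. They compare two strategies on the same input sequence, so their comparison ignores how the other processes react. These reactions are the source of the frontier found here. Dominance is also more demanding than admissibility (see Sect.~\ref{sec:example}).

Other known decidable cases of distributed synthesis and of strategy logic rely on hierarchical information~\cite{KV01,BMB18,BMMRV21} or on all actions being public~\cite{BLMR17}. An acyclic architecture need have neither property. A recent classification of the classical problem for two processes over unreliable links is~\cite{BBFGNS26}.

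Our lower bounds use two known techniques: the budget argument for lossy counter machines~\cite{Mayr03}, and the nested counters of Stockmeyer in the form given by Sistla, Vardi and Wolper~\cite{SVW87}. Our tokens resemble those of explorable automata~\cite{HIK24}, except that ours are created during the play.

\smallskip\noindent\textbf{Structure of the paper.}
Sect.~\ref{sec:def} fixes the model, Sect.~\ref{sec:rules} states the rules, and Sect.~\ref{sec:example} applies them to an example. Sect.~\ref{sec:frontier} presents the criterion. The algorithm is in Sect.~\ref{sec:algo}, the undecidability result in Sect.~\ref{sec:undec}, and the lower bounds in Sect.~\ref{sec:lower}. Complete proofs are in the appendix.

\section{Definitions}\label{sec:def}

An \emph{arena} consists of a finite set $P$ of players, a finite set $S$ of states with an initial state, and a transition function $\delta\colon S\times\Act\to S$. Here $\Act=\prod_{i\in P}\Act_i$, where $\Act_i$ is a finite set of at least two actions. Each player also has an observation function $\obs_i\colon S\times\Act\to\Obs_i$ with $\Obs_i$ finite.

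A \emph{run} is a word $\rho=\rho_0\rho_1\cdots\in\Act^\omega$, and a \emph{history} is a finite word over $\Act$. We write $\rho_{<t}$ for the prefix of length $t$, and $\rho_t(i)$ for the action of player $i$ at step $t$. A history $h$ determines the states $s_0,s_1,\dots$ that it visits. The \emph{view} of player $i$ is $\view_i(h)=\obs_i(s_0,h_0)\,\obs_i(s_1,h_1)\cdots$, and similarly for runs.

A \emph{strategy} of player $i$ is a function $\sigma\colon\Obs_i^*\to\Act_i$, and $\Sigma_i$ is the set of these strategies. A run is \emph{compatible} with $\sigma$ if $\rho_t(i)=\sigma(\view_i(\rho_{<t}))$ for all $t$. Given sets $T_j\subseteq\Sigma_j$, we write $T_{-i}=\prod_{j\ne i}T_j$. For $\sigma\in\Sigma_i$ and $\tau\in\Sigma_{-i}$, the \emph{outcome} $\Out(\sigma,\tau)$ is the unique run compatible with all these strategies. A \emph{game} is an arena with an objective $\phi_i\subseteq\Act^\omega$ for each player. We say that $\sigma$ \emph{wins against} $\tau$ if $\Out(\sigma,\tau)\in\phi_i$.

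An \emph{architecture} consists of a finite set $P$ of processes and a finite set $V$ of Boolean variables. The variables are partitioned into nonempty sets $O_i$ of \emph{outputs}, and process $i$ \emph{reads} a set $I_i\subseteq V\setminus O_i$. This defines a one-state arena with $\Act_i=\{0,1\}^{O_i}$ and $\Obs_i=\{0,1\}^{I_i}$, in which $\obs_i$ restricts a valuation to $I_i$. A value written at step $t$ can thus be used by its readers from step $t+1$ on. We write $v(t)$ for the value of $v$ at step $t$. A process is \emph{blind} if $I_i=\emptyset$, and its strategies are then infinite words. As in~\cite{BRS15}, the environment is a player like the others; an unconstrained environment has the objective $\true$.

Objectives are given by deterministic parity automata over $\Act$ or, on architectures, by LTL formulas over $V$. Arenas and automata are given by explicit tables.

Fix a player $i$ and a set $T_{-i}$. A strategy $\sigma$ \emph{beats} $\sigma'$ if there is $\tau\in T_{-i}$ against which $\sigma$ wins and $\sigma'$ does not. It \emph{dominates} $\sigma'$ if it beats $\sigma'$ and is not beaten by $\sigma'$. Two strategies are \emph{equivalent} if neither beats the other. Let $\Adm^0_i=\Sigma_i$ and
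\[
\Adm^{k+1}_i=\{\sigma\in\Adm^k_i\mid\text{no }\sigma'\in\Adm^k_i\text{ dominates }\sigma\text{ with respect to }\Adm^k_{-i}\}.
\]
The strategies in $\Adm^1_i$ are \emph{admissible}, and those in $\Adm_i^k$ \emph{survive $k$ rounds}.

\section{Synthesis Rules}\label{sec:rules}

We first recall the classical problem, for an architecture with a designated environment.

\begin{quote}
\textbf{Rule \textsf{Dist}.} Find strategies for all processes other than the environment such that, for every strategy of the environment, the outcome satisfies all the objectives.
\end{quote}

This rule designs the processes jointly. The next one places a separate requirement on each of them.

\begin{quote}
\textbf{Rule \AAk{k}.} Find a profile $(\sigma_i)_{i\in P}$ such that, for every $i$, $\sigma_i\in\Adm^k_i$ and $\sigma_i$ wins against every $\tau\in\Adm^k_{-i}$.
\end{quote}

The rule \AAk{0} asks for winning strategies, and \AAk{1} is the rule \RAA{} of~\cite{BRS15}. The problem of \emph{\AAk{k}-synthesis} is to decide whether the rule has a solution. The soundness and rectangularity proved in~\cite{BRS15} do not depend on perfect information.

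\begin{lemma}\label{lem:basic}
The solutions of \AAk{k} form a Cartesian product. The outcome of each solution satisfies all the objectives, and each solution of \AAk{k} is a solution of \AAk{k+1}. If the environment has the objective $\true$, every solution of \AAk{k} gives a solution of \textup{\textsf{Dist}}.
\end{lemma}

\section{The Rules on an Example}\label{sec:example}

Two controllers share a resource, as in Fig.~\ref{fig:arch}(a). A blind environment issues requests $r_1$ and $r_2$, each seen by one controller only. Controller~1 announces its grants $g_1$ on a variable $a$ that controller~2 reads. With $\mu=\G\neg(g_1\wedge g_2)$, the objectives are
\begin{align*}
\phi_\env&=\G(r_1\to\X\neg r_1),\\
\phi_1&=\neg a\wedge\neg g_1\wedge\G(r_1\leftrightarrow\X a)\wedge\G(a\leftrightarrow\X g_1)\wedge\mu,\\
\phi_2&=\G(r_2\to\X g_2\vee\X\X g_2)\wedge\mu .
\end{align*}

\begin{figure}[ht]
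\centering
\begin{tikzpicture}[>=latex,proc/.style={draw,rounded corners,minimum size=7mm}]
\node[proc] (e) at (0,0) {$\env$};
\node[proc] (p) at (2,0.8) {$1$};
\node[proc] (q) at (2,-0.8) {$2$};
\draw[->] (e)--node[above]{$r_1$}(p);
\draw[->] (e)--node[below]{$r_2$}(q);
\draw[->] (p)--node[right]{$a$}(q);
\draw[->] (p)--node[above]{$g_1$}(3.4,0.8);
\draw[->] (q)--node[above]{$g_2$}(3.4,-0.8);
\node at (1.5,-1.6) {(a)};
\node[proc] (e2) at (6,0) {$\env$};
\node[proc] (p2) at (8,0) {$p$};
\node[proc] (q2) at (10,0) {$q$};
\draw[->] (e2)--node[above]{$x$}(p2);
\draw[->] (p2) to[bend left] node[above]{$o$}(q2);
\draw[->] (q2) to[bend left] node[below]{$u$}(p2);
\node at (8,-1.6) {(b)};
\end{tikzpicture}
\caption{(a) An information fork and no loop. (b) No information fork, and a loop that $\env$ does not read.}
\label{fig:arch}
\end{figure}

The architecture has an information fork, so no general algorithm solves \textsf{Dist} on it. Neither controller has a winning strategy, because the other one could grant at every step.

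After one round, the environment satisfies $\phi_\env$ and controller~1 follows its protocol. Controller~2 has no dominant strategy. One of its admissible strategies is \emph{eager}: it grants one step after each request. Another is \emph{careful}: it postpones a grant by one step when $a$ announces a conflict. The careful strategy wins against all admissible strategies of the others. The eager one can still collide with controller~1, so \AAk{1} fails.

The second round removes the eager strategy, together with every other strategy of controller~2 that can lose against admissible partners. Controller~1 then wins too, and \AAk{2} has a solution. The convention that controller~2 yields to announcements appears in no objective. It is derived by the rule.

\section{The Decidability Frontier}\label{sec:frontier}

\begin{definition}
A \emph{loop} of an architecture is a sequence $p_0,v_0,\dots,p_m,v_m$, with $m\ge1$ and distinct processes $p_j$, such that $v_j$ is an output of $p_j$ and is read by $p_{j+1}$, where $p_{m+1}=p_0$. The loop is \emph{public} if every process of the architecture reads at least one of $v_0,\dots,v_m$.
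\end{definition}

The criterion can be checked in polynomial time: for each process, delete the variables that it reads and test that no loop remains.

\begin{theorem}\label{thm:main}
Fix an architecture and $k\ge1$. Then \AAk{k}-synthesis on this architecture is decidable if and only if all its loops are public. This holds both for LTL and for deterministic parity automata.
\end{theorem}

The theorem follows from Lemma~\ref{lem:public} and Theorems~\ref{thm:algo} and~\ref{thm:undec} below. If some process is blind, as the environment often is, the criterion says that the architecture is acyclic. Table~\ref{tab} shows that the criterion is incomparable with that of~\cite{FS05}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Architecture & \textsf{Dist}~\cite{PR90,FS05} & \RAA\\
\midrule
Pipelines & non-elementary & in 4-\EXPT\\
Acyclic, with an information fork & undecidable & in 4-\EXPT\\
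Private inputs, all other variables broadcast & undecidable & in 4-\EXPT\\
Fig.~\ref{fig:arch}(b) & decidable & undecidable\\
\bottomrule
\end{tabular}
\caption{The two rules for LTL. In the third row, at least two processes have private inputs from the environment, and each output of the other processes is read by everybody else, including the environment.}
\label{tab}
\end{table}

The reason behind the criterion is best stated for arbitrary arenas. To compare two strategies of player $i$, one runs both against the same opponents. Each opponent then behaves identically in the two runs until it observes a difference.

\begin{definition}
Two histories $h,h'$ of the same length are \emph{$i$-twins} if, for all $j\ne i$ and $t<|h|$, $\view_j(h_{<t})=\view_j(h'_{<t})$ implies $h_t(j)=h'_t(j)$. An arena has \emph{public feedback} if, for every $i$ and all $i$-twins $h,h'$,
\[
\view_i(h)\ne\view_i(h')\quad\Longrightarrow\quad\view_j(h)\ne\view_j(h')\text{ for all }j\in P .
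\]
\end{definition}

An arena in which all players have the same observation function has public feedback. This includes turn-based and concurrent games with a visible state.

\begin{lemma}\label{lem:public}
If all loops of an architecture are public, then its arena has public feedback.
\end{lemma}

\section{Algorithm for Assume-Admissible Synthesis}\label{sec:algo}

A strategy of player $i$ is a tree with directions $\Obs_i$ and labels in $\Act_i$. A pair of strategies is such a tree with labels in $\Act_i^2$. A set of trees is \emph{regular} if a parity tree automaton recognizes it.

Comparing two strategies means following two branches, one in each tree. In general, these branches separate while the opponents keep them synchronized, and a tree automaton cannot relate two separated branches step by step. Public feedback rules this out. As long as player $i$ has the same view in both runs, the automaton follows one branch and simulates both runs on it. When the views of player $i$ separate, those of all the opponents have separated too, and the two continuations are independent.

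It remains to ensure that each opponent uses a \emph{surviving} strategy. For this we annotate its actions with the transitions of an automaton for its surviving strategies. The annotations must agree for as long as its views agree, so they obey the same discipline as actions.

\begin{lemma}\label{lem:beats}
In a game with public feedback and $\omega$-regular objectives, let $T_j\subseteq\Sigma_j$ be regular for every $j\neq i$. Then the set of pairs $(\sigma,\sigma')$ such that $\sigma$ beats $\sigma'$ with respect to $T_{-i}$ is effectively regular. So is the set of strategies that lose against some $\tau\in T_{-i}$.
\end{lemma}

One round of elimination now takes only Boolean operations and one projection. All of them are performed on the trees of a single player, which is why incomparable views cause no difficulty.

\begin{theorem}\label{thm:algo}
Fix $k\ge0$. In games with public feedback, the sets $\Adm^k_i$ are effectively regular. The \AAk{k}-synthesis problem is in $(2k+1)$-\EXPT{} for deterministic parity automata, and in $(2k+2)$-\EXPT{} for LTL. The arena, or the architecture, is part of the input. If there is a solution, a finite-state solution can be computed within the same time.
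\end{theorem}

\section{Undecidability with a Loop That Is Not Public}\label{sec:undec}

\begin{theorem}\label{thm:undec}
If an architecture has a loop that is not public, then \AAk{k}-synthesis on it is undecidable for every $k\ge1$, both for LTL and for deterministic B\"uchi automata. This remains true if any one designated process is required to have the objective $\true$.
\end{theorem}

We describe the idea on Fig.~\ref{fig:arch}(b). At the first step, process $p$ chooses a mode, $L$ or $R$. The environment does not see this choice and writes the same word $x$ in both cases. Process $q$ does see it, and can adapt $u$.

In mode $R$, process $p$ names one word, and can lose only if $x$ is this word. A strategy in mode $L$ is therefore dominated if there is a word $x$ on which it loses for every $u$. To escape, it must \emph{cover} all words: for each $x$, some $u$ must make it win.

We show that the existence of a covering strategy is undecidable, even if $p$ reads $x$. The branch $u=0^\omega$ proposes the instructions of a counter machine. A branch on which $u$ has a single $1$ is a token, created by an increment. At a decrement, $x$ may issue a challenge, and some token must then volunteer. A token that volunteers is used up, whether or not it was challenged. This simulates a machine whose counters may lose tokens but never gain them, and a B\"uchi condition forces the losses to stop.

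The full proof has two further tasks. It must embed this game in an arbitrary architecture. It must also make sure that a covering strategy is not dominated by another strategy in mode $L$.

\section{Lower Bounds}\label{sec:lower}

Each round of the algorithm costs two exponentials, and both are needed. Surviving a round means that \emph{for every} competitor \emph{there is} an opponent on which the competitor fails. We show that $k$ rounds can evaluate $2k$ alternating quantifiers over infinite words. Partial observation contributes one more.

\begin{theorem}\label{thm:hard}
For every $k\ge1$, there is a fixed acyclic architecture on which \AAk{k}-synthesis is $(2k+1)$-\EXPT-complete for deterministic parity automata, and one on which it is $(2k+2)$-\EXPT-complete for LTL.
\end{theorem}

Under perfect information the elimination stops after finitely many rounds~\cite{Ber07}. Here the number of rounds cannot be left unspecified.

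\begin{theorem}\label{thm:limit}
On a fixed architecture with four blind processes, it is undecidable whether there is a $k$ such that \AAk{k} has a solution.
\end{theorem}

\section{Conclusion}

In this paper, we have characterized the architectures on which assume-admissible synthesis is decidable, and we have settled its worst-case complexity for every fixed number of rounds. The obstacle to this rule is feedback that some process cannot see. Incomparable information, which is the obstacle to classical distributed synthesis, does no harm. The criterion also tells a designer how to restore decidability: it suffices to broadcast one variable of each loop.

Our results concern deterministic strategies, and our undecidability proof uses a B\"uchi condition. We leave open where the frontier lies for safety objectives, and for randomized strategies.

\appendix

\section{Complements on the Rules and the Example (Sections~\ref{sec:rules} and~\ref{sec:example})}

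\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The condition on $\sigma_i$ does not involve the other components of the profile, so the solutions form a product. In a solution, $(\sigma_j)_{j\ne i}\in\Adm^k_{-i}$, so the outcome satisfies $\phi_i$. No strategy beats $\sigma_i$ with respect to $\Adm^k_{-i}$. Hence $\sigma_i\in\Adm^{k+1}_i$, and it wins against the subset $\Adm^{k+1}_{-i}$. Finally, if a player has the objective $\true$, all its strategies survive and win. Any of them can then replace its component in a solution.
\end{proof}

\paragraph{The example.}
The admissible strategies of the environment are the words satisfying $\phi_\env$. Let $\sigma_1$ be the strategy of controller~1 that follows the first four conjuncts of $\phi_1$. Whenever another strategy wins, it has the same outcome as $\sigma_1$. It also departs from the protocol on some input sequence, where $\sigma_1$ wins if $g_2$ stays false. So $\Adm^1_1=\{\sigma_1\}$.

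The careful strategy grants at step $t+1$ exactly when $r_2(t)=1$ and $a(t)=0$, or when a request made at step $t-1$ was not served at step $t$. Let $\sigma$ be the eager or the careful strategy, and suppose that $\sigma$ does not beat $\sigma'$. For any input sequence, $g_1$ may be true exactly when $\sigma$ does not grant, and $\sigma$ then wins. So on every input sequence, $\sigma'$ serves all requests and grants only when $\sigma$ does. If $\sigma'\ne\sigma$, then at a first difference $\sigma'$ omits a grant. Either this was the last chance to serve a request, or the request is one step old. In the second case, if no further request comes, $\sigma$ does not grant at the next step, and neither does $\sigma'$. In both cases a request is left unserved. Hence $\sigma'=\sigma$. So both strategies are admissible, and no strategy is dominant.

Against admissible partners, $a$ is never true twice in a row and $g_1(t+1)=a(t)$. The careful strategy then grants at step $t+1$ only if $a(t)=0$, so it wins. The eager strategy collides with $\sigma_1$ when $r_1(0)=r_2(1)=1$. In the second round, the careful strategy dominates every strategy that loses against some admissible profile. The remaining strategies ensure $\mu$ against $\sigma_1$ and an admissible environment, so $\sigma_1$ wins against them.

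\section{Complements on the Frontier (Section~\ref{sec:frontier})}

\begin{proof}[Proof of Lemma~\ref{lem:public}]
Let $h,h'$ be $i$-twins with $\view_i(h)\ne\view_i(h')$. Let $D$ be the set of variables on which they differ at some step. Suppose that $v\in D$ is an output of $j\ne i$ and first differs at step $t$. The views of $j$ then differ before step $t$, so $j$ reads a variable of $D$ whose first difference is strictly earlier.

Start from a variable of $D\cap I_i$ and repeat this argument. The steps decrease, so we reach an output of $i$. We have found a closed walk from $i$ to $i$ in which each process reads a variable of $D$ written by the previous one. No process reads its own outputs, so this walk contains a loop, with all its variables in $D$. This loop is public. Hence every process reads a variable of $D$, and has different views of $h$ and $h'$.
\end{proof}

\section{Complements on the Algorithm (Section~\ref{sec:algo})}

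A nondeterministic parity tree automaton (NPT) over $\Sigma_j$ has transitions $(q,a,f)$, where $q$ is a state, $a\in\Act_j$, and $f$ maps each direction in $\Obs_j$ to a state. It is \emph{trimmed} if every state accepts some tree. The size of an automaton is the length of its description, including its labels and directions. We use the following standard facts~\cite{MS95,GTW02}.
\begin{itemize}
\item Alternating parity tree automata include NPTs, and are closed under Boolean operations in polynomial time. NPTs are closed under projection without increase in size.
\item An alternating automaton of size $m$ can be turned into an equivalent NPT in time $2^{m^{O(1)}}$.
\item In time $2^{m^{O(1)}}$ one can test it for emptiness and, if it is nonempty, compute an accepted tree generated by a finite-state machine. In particular, an NPT can be trimmed in exponential time.
\end{itemize}

Let $N$ bound the size of the arena and the sizes of nondeterministic B\"uchi word automata for each $\phi_i$ and for its complement. Then $N$ is polynomial in the input for deterministic parity automata, and exponential for LTL on an architecture~\cite{VW94}. Every player has at least two actions, so $2^{|P|}\le|\Act|\le N$.

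Let $T_j$ be nonempty and recognized by a trimmed NPT with transition set $\Delta_j$. Let $\rho$ be a run with $\view_j(\rho)=o_0o_1\cdots$. A \emph{$j$-trace} of $\rho$ is a sequence of transitions $d_t=(q_t,\rho_t(j),f_t)$ such that $q_0$ is initial, $q_{t+1}=f_t(o_t)$, and $q_0q_1\cdots$ satisfies the parity condition.

\begin{lemma}\label{lem:trace}
Some strategy of $T_j$ is compatible with both $\rho$ and $\rho'$ if and only if these runs have $j$-traces $d$ and $d'$ such that $d_t=d'_t$ whenever $\view_j(\rho_{<t})=\view_j(\rho'_{<t})$.
\end{lemma}
\begin{proof}
Given such a strategy, restrict an accepting computation on it to the two branches $\view_j(\rho)$ and $\view_j(\rho')$. Conversely, two such traces consistently assign a transition, and hence an action, to every node on these branches. Each remaining child of such a node receives a state from its parent. Attach there a tree accepted from this state, which exists because the automaton is trimmed. Every branch of the result is one of the two given branches or ends up in an attached tree. So the resulting strategy is accepted, and it is compatible with both runs.
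\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:beats}]
If some $T_j$ is empty, both sets are empty. Otherwise we build NPTs of size polynomial in $N\prod_{j\ne i}|\Delta_j|$.

An \emph{annotated letter} is a joint action $a\in\Act$ together with, for each $j\ne i$, a transition of $\Delta_j$ labelled by $a(j)$. Consider the words of annotated letters in which the $j$-annotations form a $j$-trace of the underlying run, for every $j\ne i$. Let $\mathcal W$ be a nondeterministic B\"uchi word automaton accepting those whose run is in $\phi_i$. Let $\mathcal L$ accept those whose run is not in $\phi_i$. Both are obtained by a product construction, have size polynomial in $N\prod_{j\ne i}|\Delta_j|$, and keep the current state of the arena in their state.

The opponents in $T_{-i}$ are chosen independently of one another. By Lemma~\ref{lem:trace}, $\sigma$ thus beats $\sigma'$ if and only if $\mathcal W$ and $\mathcal L$ accept two words, with underlying runs $\rho$ and $\rho'$, such that:
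\begin{enumerate}
\item[(1)] $\rho$ is compatible with $\sigma$, and $\rho'$ is compatible with $\sigma'$;
\item[(2)] for all $j\ne i$ and all $t$ with $\view_j(\rho_{<t})=\view_j(\rho'_{<t})$, the two $j$-annotations at step $t$ are equal.
\end{enumerate}

The tree automaton has three kinds of states: those of $\mathcal W$, those of $\mathcal L$, and triples $(w,w',J)$. In a triple, $w$ is a state of $\mathcal W$, $w'$ is a state of $\mathcal L$, and $J\subseteq P\setminus\{i\}$ is the set of opponents whose views already differ. An extra state accepts every tree and is sent in all directions not mentioned below. The automaton starts with the two initial states and $J=\emptyset$. At a node labelled $(a,a')$ it proceeds as follows.
\begin{itemize}
\item In state $(w,w',J)$, it guesses two annotated letters whose $i$-actions are $a$ and $a'$, and whose $j$-annotations are equal for all $j\notin J\cup\{i\}$. It guesses transitions $w\to\bar w$ and $w'\to\bar w'$ on these letters. It obtains $\bar J$ by adding to $J$ the opponents that make different observations in the two copies. Let $o$ and $o'$ be the two observations of player $i$. If $o=o'$, it sends $(\bar w,\bar w',\bar J)$ in direction $o$. Otherwise it \emph{splits}: it sends $\bar w$ in direction $o$ and $\bar w'$ in direction $o'$.
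\item In a state of $\mathcal W$, it guesses an annotated letter with $i$-action $a$ and a transition on it. It sends the new state in the direction observed by player $i$. In a state of $\mathcal L$, it does the same with $a'$.
\end{itemize}
A branch of triples must visit accepting states of both word automata infinitely often, which one extra bit turns into a B\"uchi condition. After a split, each of the two branches uses the condition of its own word automaton.

Given two accepted words satisfying (1) and (2), the tree automaton accepts by following them. Conversely, an accepting computation defines two accepted words that satisfy (1). If it never splits, they satisfy (2) by construction. If it splits at step $t$, they satisfy (2) up to and including step $t$. Annotations determine actions, so $\rho_{<t+1}$ and $\rho'_{<t+1}$ are $i$-twins, and player $i$ has different views of them. By public feedback, so has every other player. Condition (2) therefore requires nothing after step $t$.

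For the second set, use only the states of $\mathcal L$, and apply Lemma~\ref{lem:trace} with $\rho=\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$, and write $E_h$ for a bound of the form $\exp_h(N^{O(1)})$. We show by induction that each $\Adm^k_i$ is recognized by an NPT of size $E_{2k}$, computable in time $E_{2k}$. For $k=0$, take one state and $|\Act_i|$ transitions.

Assume the claim for $k$, and trim the automata in time $E_{2k+1}$. The product $\prod_j|\Delta_j|$ is bounded by $E_{2k}$. Indeed, for $k=0$ it is $|\Act|$, and for $k\geq1$ it has at most $\log_2N$ factors bounded by $E_{2k}$. So the automata of Lemma~\ref{lem:beats} for $\Adm^k_{-i}$ have size $E_{2k}$. The set
\[
\{(\sigma,\sigma')\mid\sigma'\in\Adm^k_i,\ \sigma'\text{ beats }\sigma,\ \sigma\text{ does not beat }\sigma'\}
\]
is then recognized by an alternating automaton of size $E_{2k}$, and hence by an NPT of size $E_{2k+1}$. Project it on $\sigma$, complement, and intersect with $\Adm^k_i$. This gives an alternating automaton of size $E_{2k+1}$ for $\Adm^{k+1}_i$, and hence an NPT of size $E_{2k+2}$.

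To solve \AAk{k}, take for each $i$ the strategies of $\Adm^k_i$ that lose against no $\tau\in\Adm^k_{-i}$. By Lemma~\ref{lem:beats}, they are recognized by an alternating automaton of size $E_{2k}$. The rule has a solution if and only if all these automata are nonempty. This is decided in time $E_{2k+1}$, and the tests provide finite-state strategies. The two bounds follow from the two estimates of $N$.
\end{proof}

\section{Complements on Undecidability (Section~\ref{sec:undec})}

We use Kamp's theorem~\cite{Kamp68} here and in the next section: every first-order property of infinite words is effectively expressible in LTL.

\subsection{A Covering Problem}

Let $M$ be a two-counter machine. Each transition increments a counter $a\in\{1,2\}$, decrements it if it is positive, or tests that it is zero. The halting state differs from the initial state and has no outgoing transition. It is undecidable whether $M$ halts when started with both counters at zero~\cite{Minsky67}. We may assume that both counters are zero when it halts.

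We build a graph whose edges carry operations $\inc_a$, $\dec_a$ and $\rst_a$, for $a\in\{0,1,2\}$. Counter $0$ is a budget.
\begin{itemize}
\item In $M$, replace each increment of $a$ by a path $\dec_0\,\inc_a$, each decrement of $a$ by a path $\dec_a\,\inc_0$, and each zero test of $a$ by an edge $\rst_a$.
\item Add a start vertex with a self-loop $\inc_0$.
\item Add a path $\rst_1\,\rst_2$ to the initial state of $M$ from the start vertex, and another from the halting state.
\end{itemize}
The edges are called \emph{instructions}. We write $\Ins$ for their set and $\op(e)$ for the operation of $e$, and we fix an instruction $\star$. A \emph{schedule} is an infinite path from the start vertex that visits the halting state infinitely often. Let $\Xi=\Ins\cup\{?_0,?_1,?_2\}$, where the three new letters are \emph{challenges}.

Let $K$ be the set of triples $(\xi,\beta,\pi)\in\Xi^\omega\times\{0,1\}^\omega\times\Ins^\omega$ that satisfy one of the following conditions.
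\begin{enumerate}
\item[(K1)] $\beta=0^\omega$, and $\xi=\pi$ is a schedule.
\item[(K2)] $\beta=0^\omega$ and $\xi\ne\pi$, and at the first position $n$ where they differ there is no $a$ with $\op(\pi_n)=\dec_a$ and $\xi_n={?_a}$.
\item[(K3)] $\beta=0^b10^\omega$ for some $b$, and there are $a$ and $n>b$ with $\op(\xi_b)=\inc_a$, $\xi_n={?_a}$ and $\pi_n=\star$. Moreover, for all $j$ with $b<j<n$, $\xi_j$ is an instruction, $\op(\xi_j)\ne\rst_a$, and $\pi_j\ne\star$.
\end{enumerate}
A \emph{plan} is a function $\lambda\colon(\Xi\times\{0,1\})^*\to\Ins$. On $(\xi,\beta)$ it produces the word $\pi$ with $\pi_n=\lambda(\xi_{<n},\beta_{<n})$. It \emph{covers} $\xi$ if $(\xi,\beta,\pi)\in K$ for some $\beta$.

\begin{lemma}\label{lem:cover}
If some plan covers every $\xi\in\Xi^\omega$, then $M$ halts. If $M$ halts, then some plan that depends only on $\beta$ covers every $\xi$.
\end{lemma}
\begin{proof}
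Suppose that $\lambda$ covers every word. Define $s\in\Ins^\omega$ by $s_n=\lambda(s_{<n},0^n)$. This word contains no challenge, so it is not covered through (K3). On $(s,0^\omega)$ the plan produces $s$, so it is not covered through (K2). Hence $s$ is a schedule.

Say that \emph{token $b$ volunteers at $j$}, for $j>b$, if $\lambda(s_{<j},0^b10^{j-b-1})=\star$. Let $C_a(n)$ be the set of $b<n$ such that $\op(s_b)=\inc_a$ and, for all $j$ with $b<j<n$, $\op(s_j)\ne\rst_a$ and token $b$ does not volunteer at $j$. Let $c_a(n)=|C_a(n)|$. We claim that
\[
c_a(n+1)\le
\begin{cases}
c_a(n)+1&\text{if }\op(s_n)=\inc_a,\\
c_a(n)-1&\text{if }\op(s_n)=\dec_a,\\
0&\text{if }\op(s_n)=\rst_a,\\
c_a(n)&\text{otherwise.}
\end{cases}
\]
Only the second case needs an argument. Consider $\xi=s_{<n}\,{?_a}\,\star^\omega$. With $\beta=0^\omega$, the first difference is at $n$ and is of the kind that (K2) excludes. So $\xi$ is covered through (K3), and $n$ is its only challenge. This gives a token of $C_a(n)$ that volunteers at $n$, and this token is not in $C_a(n+1)$.

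Consider the sum $c_0+c_1+c_2$ at the successive visits of $s$ to states of $M$. Between two such visits, $s$ performs a decrement and an increment, or only resets. So the sum never increases, and it is eventually constant. From then on, all the inequalities above are equalities, and every reset is applied to an empty counter. Take two consecutive visits to the halting state after that point. Between them, $s$ sets counters $1$ and $2$ to zero and then performs a correct halting computation of $M$.

Conversely, suppose that $M$ halts, and let $B$ bound the sum of its counters during a halting computation. Let $s$ be the schedule that performs $\inc_0$ exactly $B$ times and then repeats this computation forever. With exact counters, $s$ decrements only positive counters and resets only empty ones. Match each position with operation $\dec_a$ to the latest earlier unmatched position with operation $\inc_a$. No $\rst_a$ lies between two matched positions.

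Define the plan at position $n$ as follows. If $\beta_{<n}=0^n$, it produces $s_n$. Otherwise it produces $\star$ if the first $1$ of $\beta$ is at the position matched with $n$, and a different instruction if it is not. The word $s$ is covered through (K1). Let $\xi$ first differ from $s$ at position $n$. If $\op(s_n)=\dec_a$ and $\xi_n={?_a}$ for some $a$, then $\xi$ is covered through (K3), with $b$ the position matched with $n$. Otherwise it is covered through (K2).
\end{proof}

\subsection{The Objectives}

Let $r$ be a process that reads no variable of some loop. Among the loops of which $r$ reads no variable, choose a shortest one, $p_0,v_0,\dots,p_m,v_m$. Process $r$ is not on this loop, since every $p_j$ reads one of its variables. Put $p=p_0$, $o=v_0$ and $u=v_m$, and let $x$ be an output of $r$. All variables other than $x,v_0,\dots,v_m$ are \emph{idle}. A run is \emph{clean} if all idle variables are always $0$. We use two facts throughout.
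\begin{itemize}
\item Process $r$ reads only idle variables.
\item Process $p$ reads only $u$, idle variables, and possibly $x$. Indeed, if it read some $v_j$ with $1\leq j<m$, there would be a shorter loop.
\end{itemize}
We identify a variable with its sequence of values, and write $x^+,u^+,o^+$ for these sequences from step $1$ on.

\paragraph{Encoding.}
Number the letters of $\Xi$ from $1$ to $d$. The \emph{codeword} of letter $e$ is $11\,0^{d+m+e}\,1\,0^{d-e+1}$. All codewords have length $\ell=2d+m+4$ and share their first $d$ bits. Cut the steps from $1$ on into blocks of length $\ell$. In block $n$:
\begin{itemize}
\item $x$ carries the codeword of $\xi_n$;
\item $u$ carries $0^{\ell-1}\beta_n$;
\item the first $d$ bits of $o$ determine $\pi_n$, through a fixed surjection $\{0,1\}^d\to\Ins$.
\end{itemize}
Thus $p$ fixes $\pi_n$ before learning anything about $\xi_n$ or $\beta_n$. Call $x$ \emph{malformed} if $x^+$ is not a concatenation of codewords.

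\paragraph{Objectives.}
The objective $\phi_p$ holds if $x(0)=0$, or $u(0)=0$, or one of the following conditions holds.
\begin{enumerate}
\item[(L)] $o(0)=0$, the run is clean, and $u^+$ contains at most one $1$. In addition, either $x$ is malformed, or $(x^+,u^+,o^+)$ encodes a triple of $K$.
\item[(R)] $o(0)=1$, and $p$ keeps its own idle variables at $0$. In addition, the run is not clean, or $u^+\ne0^\omega$, or $o^+\ne x^+$.
\end{enumerate}
Choose a \emph{checker} $c$, which is either $r$ or $p_m$. Its \emph{flag} is $x(0)$ in the first case and $u(0)$ in the second. The objective $\phi_c$ says that the flag is $0$ and $o(0)=1$. All other processes have the objective $\true$.

We can keep any designated process out of $\{p,c\}$. If it is $r$, take $c=p_m$. Otherwise take $c=r$, and rotate the loop so that the designated process is not $p$.

These objectives are positive Boolean combinations of regular safety, reachability and recurrence conditions, so deterministic B\"uchi automata recognize them. They are also first-order definable, because in a concatenation of codewords the blocks begin exactly at the occurrences of $11$. So they are expressible in LTL.

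\subsection{The Admissible Strategies}

A strategy of $p$ is an \emph{$L$-strategy} if its first value of $o$ is $0$, and an \emph{$R$-strategy} otherwise. In this subsection, beating and dominance are with respect to $\Sigma_{-p}$.

\begin{lemma}\label{lem:relay}
Let $t\ge0$, and let $\bar x,u^0,u^1$ be infinite bit sequences such that $u^0$ and $u^1$ agree before step $t+m$. There is $\tau\in\Sigma_{-p}$ such that, against every strategy of $p$, we have $x=\bar x$ and $u=u^{o(t)}$, and the idle variables of the other processes stay at $0$.
\end{lemma}
\begin{proof}
Process $r$ writes $\bar x$. For $1\le j<m$, process $p_j$ copies $v_{j-1}$ to $v_j$ with a delay of one step. Then $v_{m-1}(t+m-1)=o(t)$, so $p_m$ knows $o(t)$ from step $t+m$ on.
\end{proof}

In particular, taking $u^0=u^1$, the opponents can produce any two given sequences on $x$ and $u$. Whenever we prescribe $x$ and $u$ below, the opponents keep their idle variables at $0$. The outputs of $p$ are then determined by $x$ and $u$.

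The \emph{diagonal} of a strategy $\sigma$ is the sequence $\bar x$ with $\bar x(0)=1$ such that $\sigma$ writes $o^+=\bar x^+$ when $x=\bar x$ and $u=10^\omega$. It exists and is unique, since $o(t)$ depends only on earlier inputs. Every $R$-strategy loses when $x$ is its diagonal and $u=10^\omega$. Also, when $x=u=1^\omega$, every $L$-strategy loses, while every $R$-strategy that never sets an idle variable wins.

\begin{lemma}\label{lem:R}
The strategy $\sigma_R$ that writes $o=10^\omega$ and never sets an idle variable is admissible.
\end{lemma}
\begin{proof}
This strategy loses exactly on the clean runs with $x=u=10^\omega$. Suppose that $\sigma'$ beats $\sigma_R$. We show that $\sigma_R$ beats $\sigma'$. If $\sigma'$ is an $L$-strategy, take $x=u=1^\omega$.

Let $\sigma'$ be an $R$-strategy. Its outputs on $x=u=10^\omega$ differ from those of $\sigma_R$, since otherwise it would have the same outcome whenever $\sigma_R$ loses. Let $t$ be the first step at which they differ. If $\sigma'$ sets an idle variable at step $t$, take $x=10^t1^\omega$ and $u=10^\omega$. Otherwise $t\geq1$ and $\sigma'$ writes $o(t)=1$, so its diagonal is not $10^\omega$. Take this diagonal for $x$, and $u=10^\omega$. In both cases $\sigma_R$ wins and $\sigma'$ loses.
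\end{proof}

\begin{lemma}\label{lem:nohalt}
If $M$ does not halt, every $L$-strategy is dominated.
\end{lemma}
\begin{proof}
Let $\sigma$ be an $L$-strategy. Its behaviour on encoded inputs with $x(0)=u(0)=1$ defines a plan $\lambda$. By Lemma~\ref{lem:cover}, some $\xi$ is not covered by $\lambda$. Let $\bar x$ be the bit $1$ followed by the encoding of $\xi$. Let $\sigma'$ be the $R$-strategy that writes $o=\bar x$ and never sets an idle variable. It beats $\sigma$, by taking $x=u=1^\omega$.

Suppose that $\sigma$ wins and $\sigma'$ loses against some $\tau$. The outcome of $\sigma'$ is then clean, with $x=\bar x$ and $u(0)=1$. The values $x(0)$ and $u(0)$ depend only on $\tau$. So the outcome of $\sigma$ satisfies (L), and is clean as well. Process $r$ reads only idle variables, so it has the same view in both runs. Hence $x=\bar x$ in the outcome of $\sigma$ too. Condition (L) now says that $\lambda$ covers $\xi$, a contradiction. Thus $\sigma'$ dominates $\sigma$.
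\end{proof}

\begin{lemma}\label{lem:halt}
If $M$ halts, some $L$-strategy is admissible.
\end{lemma}
\begin{proof}
Take the plan of Lemma~\ref{lem:cover} that depends only on $\beta$. Let $\sigma_L$ be an $L$-strategy that implements it, by counting steps and reading $u$, and that never sets an idle variable. Suppose that $\sigma'$ beats $\sigma_L$. We show that $\sigma_L$ beats $\sigma'$.

First let $\sigma'$ be an $R$-strategy, with diagonal $\bar x$. If $\bar x$ is malformed, let $u^0=10^\omega$. Otherwise $\bar x^+$ encodes some $\xi$, and we let $u^0$ be the bit $1$ followed by the encoding of a word $\beta$ through which the plan covers $\xi$. Let $u^1=10^\omega$. These two sequences agree before step $\ell>m$. Apply Lemma~\ref{lem:relay} with $t=0$. Against the resulting profile, $\sigma_L$ satisfies (L) and $\sigma'$ loses.

Now let $\sigma'$ be an $L$-strategy, and take $\tau$ against which $\sigma'$ wins and $\sigma_L$ loses. Then $x(0)=u(0)=1$, and the outcome of $\sigma'$ satisfies (L). Let $t$ be the first step at which the two outcomes differ. The difference is in the outputs of $p$. Neither strategy sets an idle variable in these runs, so the difference is on $o$, and $t\ge1$. Let $x'$ and $u'$ be the common values of $x$ and $u$ before step $t$. The idle variables are $0$ before step $t$, and $u'$ has at most one $1$ after its first bit.

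Apply Lemma~\ref{lem:relay} at step $t$, with $\bar x=x'1^\omega$. Use $u=u'0^\omega$ for the value of $o(t)$ chosen by $\sigma_L$, and $u=u'0^m1^\omega$ for the other value. Before step $t$, process $p$ has the same inputs as under $\tau$, so the two strategies make these choices again. Then $\sigma_L$ wins because $x$ is malformed, and $\sigma'$ loses because $u^+$ contains more than one $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
The checker cannot influence $o(0)$. Its admissible strategies are therefore exactly those with flag $0$, and they are all equivalent. Against these strategies, $p$ always wins. The remaining processes keep all their strategies and always win. So nothing is eliminated after the first round, and $\Adm^k_i=\Adm^1_i$ for all $i$ and all $k\ge1$. By Lemma~\ref{lem:R}, all these sets are nonempty.

It follows that \AAk{k} has a solution if and only if the checker wins against every admissible strategy of $p$. This means that no $L$-strategy is admissible. By Lemmas~\ref{lem:nohalt} and~\ref{lem:halt}, this holds if and only if $M$ does not halt.
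\end{proof}

\section{Complements on the Lower Bounds (Section~\ref{sec:lower})}

\subsection{Games with Quantified Winning Conditions}

A \emph{track} is an infinite word over a fixed tuple of Boolean variables. Let $c$, $e$ and $z_1,\dots,z_h$ be tracks, let $w=(c,e)$, and let $\chi$ be a property of all these tracks. Put
\[
\Psi(w)\;=\;\forall z_1\,\exists z_2\,\forall z_3\cdots\chi(w,z_1,\dots,z_h).
\]
The \emph{$h$-block problem} asks, given $\chi$, whether a controller that chooses $c(t)$ from $e(0),\dots,e(t-1)$ can ensure $\Psi(c,e)$ for every $e$. The following lemma adapts the construction of~\cite{SVW87} to alternating machines.

\begin{lemma}\label{lem:blocks}
Let $h\ge1$. Over a suitable fixed set of variables, the $h$-block problem is $h$-\EXPT-hard when $\chi$ is a deterministic parity automaton with a bounded number of priorities. It is $(h+1)$-\EXPT-hard when $\chi$ is an LTL formula.
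\end{lemma}
\begin{proof}
\emph{Measuring distances.} Let $d_0=n\geq1$ and $d_{j+1}=d_j2^{d_j}$, so that $d_j\ge\exp_j(n)$. We build formulas $D_j(a,b)$ saying that the Boolean tracks $a$ and $b$ are each true at exactly one position, and that the second position is $d_j$ steps after the first. We identify such tracks with these positions. The property $D_0$ is given by a deterministic automaton of size $O(n)$. With Boolean tracks $\mathit{mk}$ for marks and $\mathit{ct}$ for counter bits, let
\[
D_{j+1}(a,b)=\exists\,\mathit{mk},\mathit{ct}\ \bigl[\alpha\wedge\forall a',b'\,(D_j(a',b')\to\alpha')\bigr].
\]
The formula $\alpha$ says that $a$ and $b$ are single marked positions with $a<b$, so that the marks cut $[a,b)$ into segments. It also says that $\mathit{ct}$ is all zeros on the first segment, and all ones on the last segment and on no other. The formula $\alpha'$ says that if $a\le a'<b$, then:
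\begin{itemize}
\item if $a'$ is marked, then $b'$ is the next marked position;
\item if $a'$ is not in the last segment, then $\mathit{ct}(b')\ne\mathit{ct}(a')$ exactly when $\mathit{ct}$ is $1$ at all later positions of the segment of $a'$.
\end{itemize}
The segments thus have length $d_j$ and count in binary from $0$ to $2^{d_j}-1$, so $D_{j+1}$ is correct.

Both $\alpha$ and $\alpha'$ are fixed first-order properties. In prenex form, $D_1$ has two quantifier blocks, and each further level adds one. So for $j\geq1$, $D_j$ has $j+1$ blocks and starts with $\exists$. For LTL we save one block. Given $\alpha$, the subformula $\forall a',b'\,(D_0(a',b')\to\alpha')$ is equivalent to
\[
\G\Bigl(\neg\X\F a\wedge\X\F b\to
\bigl(\mathit{mk}\to\X^n\mathit{mk}\wedge\textstyle\bigwedge_{0<i<n}\X^i\neg\mathit{mk}\bigr)\wedge
\bigl(\X\F(\mathit{mk}\wedge\X\F b)\to((\mathit{ct}\oplus\X^n\mathit{ct})\leftrightarrow\X(\mathit{ct}\U\mathit{mk}))\bigr)\Bigr).
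\]
So $D_j$ has $j$ blocks over an LTL matrix of polynomial size.

\emph{Encoding a machine.} Let $g=h-1$ for automata and $g=h$ for LTL. By~\cite{CKS81}, a $(g+1)$-\EXPT-complete language is accepted by a fixed alternating machine that uses space less than $\exp_g(n)$, with $n$ polynomial in the length of the input. We may assume that all computations halt, that every configuration has two successors numbered $0$ and $1$, and that a halting configuration is its own successor.

The controller writes on $c$ a sequence $\#C_0\#C_1\cdots$ of configurations, in which each factor $\#C_j$ has length $d_g$. At each separator, $c$ and $e$ both carry a bit. The successor of an existential configuration is selected by the bit of $c$ at the separator that follows it, and the successor of a universal one by the bit of $e$. Let
\[
\Psi=\mathit{init}\wedge\mathit{acc}\wedge\forall a,b\,(D_g(a,b)\to\gamma).
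\]
Here $\mathit{init}$ says that $c$ begins with $\#$, the initial state and the input, followed by blanks up to the next separator. The formula $\mathit{acc}$ says that an accepting state occurs. The fixed first-order formula $\gamma$ says that if $a$ is a separator then $b$ is the next one, and that otherwise the symbol at $b$ is the one determined by the symbols at $a-1,a,a+1$ and the selected successor.

The controller can ensure $\Psi$ if and only if the machine accepts. In prenex form, $\Psi$ has $h$ blocks and starts with $\forall$. Its matrix is a Boolean combination of a bounded number of properties. Each is given by an LTL formula of polynomial size or, in the other case, by a deterministic automaton of polynomial size with a bounded number of priorities. Both formats are closed under such combinations with polynomial blow-up.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

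The upper bounds are given by Lemma~\ref{lem:public} and Theorem~\ref{thm:algo}. For the lower bounds, we reduce from the $h$-block problem with $h=2k+1$. Let $Y_0$ be the set of tuples $(w,z_1,\dots,z_h)$ that violate $\chi$, and for $1\le l\le k$ let
\[
Y_l=\{y\mid\forall z\,\exists z'\ (y,z,z')\in Y_{l-1}\}.
\]
Then $Y_k$ is a set of pairs $(w,z_1)$, and $\Psi(w)$ holds if and only if no pair $(w,z_1)$ is in $Y_k$.

\paragraph{The architecture.}
A \emph{bit} of a process is an output variable of which only the first value matters. There are $2k+3$ processes.
\begin{itemize}
\item Process $q_0$ writes a tuple $y_0$ of the type of $Y_0$. It is \emph{live} if $y_0\in Y_0$.
\item For $1\le l\le k$, process $q_l$ writes a mode bit, $L$ or $R$, a tuple $y_l$ of the type of $Y_l$, and a track $\zeta_l$ of the type of $z$ in the definition of $Y_l$. It is \emph{live} if its mode is $L$.
\item Each of $f_1,\dots,f_k$ writes one bit, denoted by the name of the process.
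\item Process $g$ writes a bit, also denoted $g$, and a track wide enough to copy the outputs of any other process.
\item The controller $C$ writes a track of the type of $c$, and reads the $e$-component of $y_k$.
\end{itemize}
All processes except $C$ are blind, and nobody reads the outputs of $C$. So the architecture is acyclic.

\paragraph{The objectives.}
Processes $q_0$ and $g$ have the objective $\true$. The objective of $f_1$ is $f_1=0$, and that of $f_l$, for $l\geq2$, is $f_l=f_{l-1}$. For $l\ge1$, process $q_l$ wins in the following three cases:
\begin{itemize}
\item $f_k=0$;
\item $f_k=1$ and $g=1$, the mode of $q_l$ is $R$, and the track of $g$ copies $(y_l,\zeta_l)$;
\item $f_k=1$ and $g=0$, process $q_{l-1}$ is live, $y_{l-1}=(y_l,z,z')$ for some $z,z'$, and either the mode of $q_l$ is $L$ or $z\ne\zeta_l$.
\end{itemize}
If $f_k=1$, the controller wins when the track of $g$ copies its output. If $f_k=0$, it wins when $q_k$ is not live or when its output differs from the $c$-component of $y_k$. These objectives have polynomial size in both formats.

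\paragraph{The elimination.}
Let $Z^j_l$ be the set of tuples $y_l$ written by live strategies of $\Adm^j_{q_l}$. Thus $Z_0^j=Y_0$ for all $j$, and $Z_l^0$ contains every tuple for $l\geq1$. We prove the following by induction on $j\le k$.
\begin{enumerate}
\item[(a)] $\Adm^j_{f_l}$ contains all strategies if $j<l$, and exactly those with bit $0$ if $j\geq l$.
\item[(b)] All strategies of $g$, $q_0$ and $C$ survive $j$ rounds, and so do all strategies of mode $R$.
\item[(c)] If $j,l\ge1$, then $Z^j_l=\{y\in Z^{j-1}_l\mid\forall z\,\exists z'\ (y,z,z')\in Z^{j-1}_{l-1}\}$.
\end{enumerate}
The case $j=0$ is clear. Consider round $j$, with $1\le j\le k$. By induction, all sets $\Adm^{j-1}_i$ are nonempty and $f_k=1$ is still available.

For (a), the value $1$ of $f_1$ is eliminated in the first round. The two values of $f_l$ beat each other as long as $f_{l-1}$ has both values, and $0$ dominates $1$ as soon as $f_{l-1}$ has only the value $0$.

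For (b), take a strategy of $q_l$ of mode $R$. Let $f_k=g=1$, and let $g$ copy its tracks. It then wins, and the only other strategies of $q_l$ that win are equivalent to it. So it is not dominated. Next, two distinct strategies of $C$ have different outputs on some word $e$. Some strategy of $q_k$ of mode $R$ writes this word. With $f_k=1$, process $g$ can copy either output, so each of the two strategies beats the other.

For (c), let $\sigma\in\Adm^{j-1}_{q_l}$ have mode $L$ and tuple $y$. Suppose that for some $z$ there is no $z'$ with $(y,z,z')\in Z^{j-1}_{l-1}$. The strategy of mode $R$ with tracks $(y,z)$ then wins whenever $\sigma$ does, and it beats $\sigma$ when $g=1$. So $\sigma$ is eliminated.

Suppose instead that every $z$ has such a $z'$, and take $f_k=1$ and $g=0$. Against any live $(y,z,z')$, the strategy $\sigma$ wins, and every strategy with a tuple other than $y$ loses. Against a live $(y,\zeta,z')$, the strategy $\sigma$ wins and the strategy of mode $R$ with tracks $(y,\zeta)$ loses. The remaining strategies have mode $L$ and tuple $y$, and are equivalent to $\sigma$. So $\sigma$ survives. This proves (c).

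By (c) and induction on $j$, we have $Y_l\subseteq Z^j_l$ for all $j\le k$, with equality when $j\ge l$. In particular, $Z^k_k=Y_k$.

After $k$ rounds, all the bits $f_l$ are $0$. So every process other than $C$ has surviving strategies, and they win against all surviving opponents. All strategies of $C$ survive. Such a strategy wins against $\Adm^k_{-C}$ if and only if none of its plays $w=(c,e)$ extends to a pair $(w,z_1)\in Y_k$, that is, if and only if it ensures $\Psi$. Lemma~\ref{lem:blocks} concludes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:limit}}

Fix a deterministic universal Turing machine, and write its configurations as infinite words padded with blanks. Its step function is given by a local rule, which we extend to a map $\theta$ on all infinite words over the same alphabet. Call a word \emph{halting} if it contains the halting state. The input of the reduction is an initial configuration $y_*$.

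Processes $1$ and $2$ each write a mode bit, $L$ or $R$, and a word $y_i$. Processes $f$ and $g$ each write one bit. Process $g$ has the objective $\true$. Process $i\in\{1,2\}$ wins in the following three cases:
\begin{itemize}
\item $f=0$;
\item $f=1$ and $g=1$, and the mode of $i$ is $R$;
\item $f=1$ and $g=0$, both modes are $L$, $y_i$ is not halting, and $y_{3-i}=\theta(y_i)$.
\end{itemize}
The objective of $f$ says that $f=1$ if and only if process $1$ plays $(L,y_*)$. All these objectives are expressible in LTL and by deterministic parity automata.

Consider a round in which $f=1$ is still available. The strategies of mode $R$ are equivalent to one another and beat those of mode $L$, so they survive. Take an available strategy $(L,y)$. If $y$ is halting, or if $(L,\theta(y))$ is no longer available to the other process, then it wins only when $f=0$, and mode $R$ dominates it. Otherwise it wins against $(L,\theta(y))$ when $f=1$ and $g=0$. Every strategy that also wins there is equivalent to it, so it survives.

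Hence, as long as $f=1$ is available, $(L,y)$ survives $j$ rounds if and only if none of $y,\theta(y),\dots,\theta^{j-1}(y)$ is halting. The value $f=0$ always survives, since it beats $f=1$ when process $1$ has mode $R$. The value $f=1$ survives a round exactly when $(L,y_*)$ is still available to process~$1$.

If the machine does not halt from $y_*$, then process $1$ keeps both $(L,y_*)$ and mode $R$ forever. Process $f$ never has a strategy that wins against both, so no \AAk{k} has a solution. If the machine halts, then $(L,y_*)$ is eliminated in some round $j$, and $f=1$ in round $j+1$. After that round, every surviving strategy wins against all surviving opponents, so \AAk{j+1} has a solution.\qed

\end{document}
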